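\documentclass[onecolumn,journal,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\DeclareMathOperator{\E}{E}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Yb}{\bar{Y}}
\newcommand{\e}{\epsilon}
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{On the Cost of Causal State Information\\ in the Wiretap Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the wiretap channel with an i.i.d.\ state $S$ that is known to the encoder and the legitimate decoder, but not to the eavesdropper. The region of achievable secret message and secret key rates is known when the encoder sees the state noncausally, and it has been open whether a causal encoder can always do as well. We show that it cannot, and we determine the worst-case loss. Causality costs at most a factor of $2$ and at most $\log\log|\Sc|+O(1)$ bits per channel use, and both bounds are sharp. An example with a ternary state also proves a conjecture of Han and Sasaki on the noncausal secret key capacity. These results rest on a new outer bound that uses causality. Together with a scheme that bins the common information of the legitimate parties into a key, this bound characterizes the causal capacity region of every channel to within $3$ bits, and exactly for one class of channels. In contrast, the noncausal region and the best previous inner bound can each be $\log\log|\Sc|-O(1)$ bits away from it.
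\end{abstract}

\section{Introduction}
Consider a wiretap channel $p(y,z|x,s)$ driven by an i.i.d.\ state. The encoder and the legitimate decoder, who observes $Y$, both know the state. The eavesdropper observes only $Z$. The encoder wishes to send a secret message and to agree on a secret key with the decoder. Without a secrecy constraint, it makes no difference whether the encoder learns the state causally or in advance. Lapidoth, Ni and Wang~\cite{LNW} recently proved this for all bipartite networks whose receivers know the state. We ask whether it remains true in the presence of an eavesdropper, and what the causal capacity is.

The question goes back to two papers. Chia and El Gamal~\cite{CE} gave a causal lower bound on the secrecy capacity, in which a key drawn from the state in one block protects the message in the next. They showed that the causal and noncausal capacities agree for several classes of channels. Khisti, Diggavi and Wornell~\cite[Theorem 3]{KDW} stated that the noncausal secret key capacity is
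\begin{align}
\max_{p(v,x|s)}\; I(V;Y|S)-I(V;Z|S)+H(S|Z), \label{kdw}
\end{align}
and showed that this rate is achievable causally. The closest work to ours is that of Han and Sasaki~\cite{HS}. Building on~\cite{Bunin}, they found the noncausal message--key region, and gave a causal inner bound that contains the earlier ones~\cite{CE,Fujita,HS0}. They also pointed out a flaw in the converse for~\eqref{kdw}, and conjectured that~\eqref{kdw} can be smaller than the noncausal key capacity~\cite[Section III]{HS}. To our knowledge, no channel was known for which the causal and noncausal regions differ.

Our coding scheme takes its main idea from the work of Chia and Kittichokechai~\cite{CK} on secure source coding. There, the first layer of a two-layer description is conceded to the eavesdropper. The side information shared by the encoder and the decoder is binned into a key, at a rate set by its entropy given what is conceded, and the key scrambles the second layer. We apply this idea to a channel, where the conceded layer may depend on the state. A causal encoder cannot take such a layer from a codebook, so it has to describe the layer to the decoder afterwards. Our converse shows that part of this cost is unavoidable.

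Section~\ref{sect:2} contains the definitions. The results are organized as follows.
\begin{itemize}
\item In Section~\ref{sect:3}, we give single-letter outer and inner bounds on the causal region, and prove that they are within $3$ bits of each other for every channel. They coincide for a class that contains channels with a strict loss from causality.
\item In Section~\ref{sect:4}, we compare causal and noncausal encoders. The loss is at most a factor of $2$ and at most $\log(H(S)+1)+4$ bits. A family of channels with stuck bits shows that the factor is optimal and that the additive bound is optimal up to a constant. Its smallest member proves the conjecture of~\cite{HS}.
\end{itemize}
We do not obtain an exact formula for the causal region of every channel. Section~\ref{sect:5} concludes, and the longer proofs are in the appendices.

\section{Definitions}\label{sect:2}
Our notation is that of~\cite{EK}. The channel alphabets are finite, $\log$ is to base $2$, and $H_2$ is the binary entropy function. We write $[x]^+=\max\{x,0\}$, $[x]^-=[-x]^+$ and $\Yb=(Y,S)$.

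\subsection{Causal and noncausal codes}
The message $M\in[1:2^{nR}]$ is uniform. The message, the state sequence $S^n$ and the encoder's private randomness $\Omega$ are independent. A causal $(n,2^{nR},2^{nR_K})$ code consists of
\begin{itemize}
\item an encoder that sends $X_i=f_i(M,\Omega,S^i)$ at time $i$, and finally outputs a key $K=g(M,\Omega,S^n)\in[1:2^{nR_K}]$; and
\item a decoder that estimates $(M,K)$ from $\Yb^n$.
\end{itemize}
A pair $(R,R_K)$ is achievable if, along a sequence of codes, the probability of error tends to zero and $H(M,K|Z^n)/n\to R+R_K$. The capacity region $\Cc$ is the closure of the set of achievable pairs. The secrecy capacity $C_M$ and the key capacity $C_K$ are the largest values of $R$ and of $R_K$ in $\Cc$. Allowing $X_i$ to depend on all of $S^n$ defines $\Cc^{\rm nc}$, $C_M^{\rm nc}$ and $C_K^{\rm nc}$.

\subsection{Single-letter regions}
A tuple $(T,U,V,X)$ of finite random variables is \emph{admissible} if the joint pmf has the form
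\[
p(s)\,p(t)\,p(u,v,x|t,s)\,p(y,z|x,s),
\]
$T$ is a function of $U$, and $(U,S)$ is a function of $V$. In particular, $T$ is independent of $S$. For such a tuple, put
\begin{align}
\Gamma&=I(V;Y|S),\nonumber\\
\Sigma&=I(V;\Yb|U)-I(V;Z|U)\nonumber\\
&=H(S|U,Z)+I(V;Y|U,S)-I(V;Z|U,S).\label{sigma}
\end{align}
Each region below is the closure of the union of the sets $\{(R,R_K)\ge 0: R\le\Gamma,\ R+R_K\le\Sigma\}$ over the admissible tuples that satisfy the stated condition.
\begin{align}
\Rc_{\rm nc}:&\quad\text{no condition},\nonumber\\
\Rc_{\rm out}:&\quad I(U;Z|T)\le I(U;\Yb),\label{out}\\
\Rc_{\rm in}:&\quad H(U|T)\le I(U;\Yb),\label{in}\\
\Rc_0:&\quad U=T.\nonumber
\end{align}
Thus $\Rc_0\subseteq\Rc_{\rm in}\subseteq\Rc_{\rm out}\subseteq\Rc_{\rm nc}$. By~\cite[Theorem 2]{HS}, $\Cc^{\rm nc}=\Rc_{\rm nc}$.

\begin{remark}
The region $\Rc_0$ is the causal inner bound of~\cite{HS} for a decoder that observes $\Yb$. That bound is a union of four cases. The second is $\Rc_0$, once $V$ is written as a function of $S$ and a variable independent of $S$. The other three only subtract a conditional entropy of $S$ from $\Sigma$. A constant $T$ gives~\eqref{kdw}.
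\end{remark}

\begin{remark}
The regions are computable. Let $D=|\mathcal X||\Sc|$. It suffices to take $D+3$ values of $T$, then $D+4$ values of $U$ for each $t$, and then $|\mathcal X|+2$ values of $V$ for each $(u,s)$. This follows from the support lemma~\cite[Appendix C]{EK}. In the second step, $H(U|T=t)$ is concave in the weights, so some extreme point of the feasible weights does not increase it.
\end{remark}

\section{Causal state information at the encoder and decoder}\label{sect:3}
\subsection{General inner and outer bounds}
\begin{proposition}\label{prop:out}
For every channel, $\Cc\subseteq\Rc_{\rm out}$.
\end{proposition}
The proof is in Appendix~\ref{app:out}. It identifies $T$ with the eavesdropper's past outputs, which are independent of the present state when the encoder is causal. We will often use~\eqref{out} in the equivalent form
\begin{align}
\Sigma\le I(V;\Yb)-I(V;Z|T)=H(S|T,Z)+\Gamma-I(V;Z|T,S).\label{star}
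\end{align}
The equivalence holds because the middle expression equals $\Sigma+I(U;\Yb)-I(U;Z|T)$.

\begin{proposition}\label{prop:in}
For every channel, $\Rc_{\rm in}\subseteq\Cc$.
\end{proposition}
The proof is in Appendix~\ref{app:in}, and we outline it here. In each block, $T^n$ is a codeword, while $U^n$ and $V^n$ are drawn letter by letter as the state arrives. The layer $U^n$ is conceded to the eavesdropper. Its bin index, of rate $H(U|T,\Yb)$, is carried by the next $T$ codeword. Condition~\eqref{in} says exactly that this rate is at most $I(T;\Yb)$. As in~\cite{CK}, the sequence that the legitimate parties will share, here $V^n$, is binned into a secret of rate $H(V|U,Z)$. A part of rate $H(V|U,\Yb)$ lets the decoder recover $V^n$. The rest has rate $\Sigma$, and it supplies the output key and a one-time pad for the next message.

\begin{remark}
Passing keys between blocks is from~\cite{CE}, and two-layer key agreement is from~\cite{AC}. A condition like~\eqref{in} appears in~\cite{BPS} for sources that are independent of the channel. Our codes have vanishing error for every message, and their unnormalized leakage vanishes. All the results therefore hold under strong secrecy as well.
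\end{remark}

\subsection{Capacity regions}
The two bounds differ only in that~\eqref{out} charges $I(U;Z|T)$ where~\eqref{in} charges $H(U|T)$. These two quantities can be arbitrarily far apart, but the regions cannot.

\begin{proposition}\label{prop:gap}
For every admissible tuple that satisfies~\eqref{out}, there is one that satisfies~\eqref{in} and has $\Gamma'=\Gamma$ and $\Sigma'\ge\Sigma-3$. Hence, for every channel,
\[
(R,R_K)\in\Rc_{\rm out}\quad\Longrightarrow\quad([R-3]^+,[R_K-3]^+)\in\Rc_{\rm in}.
\]
In particular, either bound gives $C_M$ and $C_K$ to within $3$ bits.
\end{proposition}
The proof is in Appendix~\ref{app:gap}. We add to $T$ a Poisson process, which together with $S$ ranks the candidates for $U$. Choosing the first candidate makes $U$ free to describe, but its position in the process leaks information about $S$. Choosing a candidate of random, heavy-tailed rank blurs the position. We show that one of these two choices always loses at most $3$ bits.

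There is no gap when the encoder can shift the decoder's output without affecting the eavesdropper.

\begin{proposition}\label{prop:exact}
Let $X=(X_0,P)$ with $P$ in a finite abelian group. Suppose that $Y=(G,P+W)$, where $(G,W,Z)$ has conditional pmf $p(g)p(w,z|g,x_0,s)$ given $(X,S)$. Then $\Cc=\Rc_0=\Rc_{\rm out}$.
\end{proposition}
\begin{IEEEproof}
Take a tuple that satisfies~\eqref{out}, and let $P'$ be uniform and independent of everything else. Use the input $(X_0,P+P')$ with $V'=(V,P')$ and $U'=T$. The new output $\Yb'$ is independent of $T$. Moreover $H(Y'|V')=H(Y|V)$ and $H(Y'|S)\ge H(Y|S)$, while $Z$ is unchanged. Hence $\Gamma'\ge\Gamma$, and by~\eqref{star},
\[
\Sigma'=I(V';\Yb')-I(V;Z|T)\ge I(V;\Yb)-I(V;Z|T)\ge\Sigma.
\]
So $\Rc_{\rm out}\subseteq\Rc_0$, and Propositions~\ref{prop:out} and~\ref{prop:in} complete the proof.
\end{IEEEproof}

\section{Causal versus noncausal state information}\label{sect:4}
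\subsection{General bounds on the loss}
\begin{proposition}\label{prop:loss}
Let $g=\log(H(S)+1)+4$. If $(R,R_K)\in\Cc^{\rm nc}$, then both $(R/2,R_K/2)$ and $([R-g]^+,[R_K-g]^+)$ lie in $\Rc_0$, and hence in $\Cc$.
\end{proposition}
\begin{IEEEproof}
Fix an admissible tuple. By the strong functional representation lemma~\cite[Theorem 1]{LE}, there is a finite $T'$ independent of $S$ such that $U$ is a function of $(T',S)$ and
\[
I(S;T'|U)\le\log(I(U;S)+1)+4\le g.
\]
Couple it so that $T'-(U,S)-(V,X,Y,Z)$ is a Markov chain. The tuple $(T',T',(T',V),X)$ then has $\Gamma'=\Gamma$ and
\begin{align}
\Sigma'=H(S|T',Z)+I(V;Y|U,S)-I(V;Z|U,S).\label{frl}
\end{align}
Comparing with~\eqref{sigma} gives $\Sigma-\Sigma'\le I(S;T'|U,Z)\le I(S;T'|U)\le g$. This proves the additive bound.

Next, consider the tuple with constant $T$ and $U$, with $V=S$, and with the original $p(x|s)$. It has $\Sigma''=H(S|Z)\ge H(S|U,Z)$. By~\eqref{sigma} and~\eqref{frl}, $\Sigma'+\Sigma''\ge\Sigma$. Mix the two tuples with equal weights, and put the time-sharing variable in $T$. The mixture attains at least $\Gamma/2$ and $\Sigma/2$.
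\end{IEEEproof}

\begin{remark}
Applying the proposition to $\ell$ channel uses at a time shows that a lookahead of $\ell-1$ states loses at most $(\log(\ell H(S)+1)+4)/\ell$ bits. For sharper constants in the lemma of~\cite{LE}, see~\cite{Li}.
\end{remark}

\subsection{Examples}
Our examples are built on the memory with stuck bits of~\cite{KT}. They have parameters $k$, $L$ and $\theta$, and a pmf for a length $J\in[0:k]$.
\begin{itemize}
\item The state is $S=(J,B)$, where $B$ is uniform on $\{0,1\}^J$ given $J$.
\item The input is $X=(A_0,P)\in\{0,1\}^k\times\{0,1\}^L$. Let $A$ be $A_0$ with its first $J$ bits overwritten by $B$.
\item The decoder observes $Y=(G,Y_0)$. Here $G$ is an independent uniform $L\times k$ binary matrix, and $Y_0=P\oplus GA$.
\item The eavesdropper observes $Z=(A,\tilde P)$. Independently of everything else, $\tilde P=P$ with probability $\theta$, and otherwise $\tilde P$ is an erasure.
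\end{itemize}
The decoder needs $A$ in order to read $P$, and $J$ is a useful key only if $A$ does not reveal it. Take $A_0$ and $P$ uniform and independent of each other and of $S$, with $U=A$ and $V=(A,S,P)$. Then $A$ is independent of $J$, so the noncausal region contains the rates given by
\begin{align}
\Gamma=L,\qquad\Sigma=H(J)+(1-\theta)L.\label{ncval}
\end{align}
Operationally, a noncausal encoder picks a codeword that agrees with all the stuck bits of the block. The decoder can compute it from $S^n$, and the eavesdropper cannot tell which bits were stuck. A causal encoder must fill the free bits either predictably, which exposes $J$, or at random, which jams the decoder.

For an admissible tuple, write
\[
\kappa=H(J|T,A),\quad\alpha=H(Y_0|V,G),\quad\nu=I(V;A|T,S),\quad q=H(P|T,S,A).
\]

\begin{lemma}\label{lem:fam}
Every admissible tuple that satisfies~\eqref{out} obeys
\begin{align}
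\Gamma&\le L-\alpha,\label{e1}\\
\Sigma&\le\kappa+(1-\theta)q,\label{e2}\\
\Sigma&\le\kappa+L-(1-\theta)\alpha-\nu-\theta q,\label{e3}\\
\Sigma&\le\kappa+(1-\theta)\big(L-(1-\theta)\alpha-\nu\big).\label{e4}
\end{align}
\end{lemma}
\begin{IEEEproof}
Inequality~\eqref{e1} follows from $\Gamma=I(V;Y_0|S,G)$. Since $(J,A)$ determines $S$, we have $H(S|U,Z)\le H(S|T,Z)\le\kappa$. Next,
\begin{align*}
I(V;Y|U,S)&\le I(V;A,P|U,S),\\
I(V;Z|U,S)&=I(V;A|U,S)+\theta I(V;P|U,S,A).
\end{align*}
The difference is at most $(1-\theta)q$, which gives~\eqref{e2}. Since $\alpha\ge H(Y_0|V,G,A)=H(P|V,A)$, we also have
\[
I(V;Z|T,S)=\nu+\theta\big(q-H(P|V,A)\big)\ge\nu+\theta(q-\alpha).
\]
Substituting this and~\eqref{e1} into~\eqref{star} gives~\eqref{e3}. Finally, \eqref{e4} is $\theta$ times~\eqref{e2} plus $1-\theta$ times~\eqref{e3}.
\end{IEEEproof}

The first example has $|\Sc|=3$ and $|\mathcal X|=4$.

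\begin{corollary}\label{cor:small}
Let $k=L=1$, $\Pr\{J=1\}=1/16$ and $\theta=H_2(1/16)$. Then $(1,0)$ and $(0,1)$ lie in $\Cc^{\rm nc}$, but every pair in $\Cc$ has $R+R_K<0.97$.
\end{corollary}
\begin{IEEEproof}
The noncausal claim follows from~\eqref{ncval}. For the causal claim, note that
\[
2\alpha=H(P|V)+H(P\oplus A|V)\ge H(A|V),
\]
so $H(A|T,S)=H(A|V)+\nu\le2\alpha+\nu$. Also $\kappa=\theta-I(J;A|T)$. With $c=(1-\theta)^2/2$, inequality~\eqref{e4} gives
\begin{align*}
\Sigma&\le1-I(J;A|T)-cH(A|T,S)\\
&\le1-c\big(I(J;A|T)+H(A|T,S)\big)\\
&\stackrel{(a)}{=}1-c\big(H(A|T)-1/16\big)\\
&\stackrel{(b)}{\le}1-c\big(H_2(1/32)-1/16\big)<0.9697.
\end{align*}
Step $(a)$ uses $I(A;S|T,J)=\Pr\{J=1\}$. Step $(b)$ holds because, given $T$, each value of $A$ has probability at least $1/32$. Now apply Proposition~\ref{prop:out}.
\end{IEEEproof}

\begin{remark}
The rate~\eqref{kdw} is achievable causally, so it is below $0.97$ on this channel, whereas $C_K^{\rm nc}\ge1$. Hence~\eqref{kdw} is not the noncausal key capacity in general. This proves the conjecture of Han and Sasaki.
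\end{remark}

In the remaining examples, $m\ge2$ is an integer, $k=2^m$, $L\ge m$, and $J$ is uniform on $[1:k]$. Then $H(J)=m$ and $\log\log|\Sc|<m+1$. A similar spread of scales is used in~\cite{LE} to show that their lemma is tight. The next lemma says that hiding $J$ costs as much uncertainty about $A$ as it yields in key. It is proved in Appendix~\ref{app:scale}.

\begin{lemma}\label{lem:scale}
For an admissible tuple, let $\mu=\E\min\{-\log p(A|V),m\}$. Then
\[
\alpha\ge\mu-1,\qquad\kappa\le\mu+\log(\nu+6)+5.
\]
\end{lemma}

\begin{corollary}\label{cor:tight}
For these channels the following hold.
\begin{enumerate}
\item If $\theta=1$ and $L=m$, then $C_M^{\rm nc}=m$ and $C_M\le\frac m2+3+\frac12\log(2m+6)$.
\item If $\theta=1/m$ and $L=m^2$, then $C_M^{\rm nc}=m^2$ and $C_M\le m^2-m+11$.
\item If $\theta=0$ and $L=m$, then $C_K^{\rm nc}\ge2m$ and $C_K\le m+9$.
\end{enumerate}
Consequently, for both the secrecy capacity and the key capacity, the supremum over channels of the ratio $C^{\rm nc}/C$ is $2$. The supremum of $C^{\rm nc}-C$ over channels with a given state alphabet is $\log\log|\Sc|+O(1)$.
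\end{corollary}
\begin{IEEEproof}
The noncausal values follow from~\eqref{ncval} and $\Gamma\le L$. For the causal bounds, take a tuple that satisfies~\eqref{out} and has $\Sigma\ge0$.

Let $\theta=1$ and $L=m$. Then~\eqref{e3} and $\kappa\le m$ give $\nu\le2m$. By~\eqref{e1}, \eqref{e2} and Lemma~\ref{lem:scale},
\[
2R\le\Gamma+\Sigma\le(m+1-\mu)+\big(\mu+\log(2m+6)+5\big).
\]
This proves the first claim.

Let $\theta\le1/2$. We have $\log(\nu+6)-\nu/2\le\log6<3$ and $1-(1-\theta)^2\le2\theta$. Since $\mu\le m$, \eqref{e4} and Lemma~\ref{lem:scale} give
\begin{align}
\Sigma\le(1-\theta)L+2\theta m+9.\label{e5}
\end{align}
This proves the other two claims. To obtain the suprema, let $m\to\infty$ and use Proposition~\ref{prop:loss}. Intermediate alphabet sizes are covered by adding states of probability zero.
\end{IEEEproof}

The channel in the third claim belongs to the class of Proposition~\ref{prop:exact}, so its causal region is exactly $\Rc_0$. Our last example shows that $\Rc_0$ could not replace $\Rc_{\rm in}$ in Proposition~\ref{prop:gap}.

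\begin{corollary}\label{cor:link}
Take $\theta=0$ and $L=m$, and add an input $Q\in\{0,1\}^{mk}$. With probability $1/m$, independently of everything else, $Q$ is shown to both receivers. Otherwise it is erased for both. Then $C_M\ge2m$, but every pair in $\Rc_0$ has $R+R_K\le m+10$.
\end{corollary}
\begin{IEEEproof}
Take $Q$, $A_0$ and $P$ uniform and independent of each other and of $S$. Let $T=Q$, $U=(Q,A)$ and $V=(U,S,P)$. Then $H(U|T)=k=I(Q;\Yb)$, so~\eqref{in} holds. Since $\Gamma=k+m\ge2m$ and $\Sigma=2m$, Proposition~\ref{prop:in} gives $C_M\ge2m$.

Now let $U=T$, and write $Y$ and $Z$ for the outputs without the link. Then $\Sigma$ is the average of its values with $Q$ erased and with $Q$ shown. The first value is at most $m+9$ by~\eqref{e5}. The second is at most $I(V;\Yb|T,Z,Q)\le H(J)+L=2m$. Hence $\Sigma\le(1-1/m)(m+9)+2\le m+10$.
\end{IEEEproof}

\section{Conclusion}\label{sect:5}
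When the state is hidden from the eavesdropper, seeing it in advance helps the encoder even though the decoder knows it too. In the worst case the advantage is a factor of $2$, or $\log\log|\Sc|+O(1)$ bits, for both messages and keys. It arises because a noncausal encoder can correlate the conceded layer with the state at no cost. Charging for that layer gives inner and outer bounds that determine the causal region to within $3$ bits for every channel. Closing this remaining gap is open.

\appendices
\section{Proof of Proposition~\ref{prop:out}}\label{app:out}
Consider a sequence of codes that achieves $(R,R_K)$, and let $\e_n\to0$. Define
\[
W=(M,K,S^n),\qquad T_i=Z^{i-1},\qquad U_i=(Z^{i-1},\Yb_{i+1}^n),\qquad V_i=(W,U_i).
\]
There is no feedback, so $V_i-(X_i,S_i)-(Y_i,Z_i)$ is a Markov chain. By causality, $T_i$ is independent of $S_i$. Telescoping the terms $H(Z^{i-1},\Yb_i^n)-H(Z^i,\Yb_{i+1}^n)$ gives
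\begin{align}
H(\Yb^n)-H(Z^n)=\sum_{i=1}^n\big(H(\Yb_i|U_i)-H(Z_i|U_i)\big),\label{tel}
\end{align}
and the same identity holds conditioned on $W$. By Fano's inequality,
\[
nR-n\e_n\le I(M;Y^n|S^n)=\sum_iI(M;Y_i|S^n,Y_{i+1}^n)\le\sum_iI(V_i;Y_i|S_i).
\]
For the sum rate,
\begin{align*}
n(R+R_K)-n\e_n&\stackrel{(a)}{\le}H(W|Z^n)-H(W|\Yb^n)\\
&=I(W;\Yb^n)-I(W;Z^n)\\
&\stackrel{(b)}{=}\sum_i\big(I(V_i;\Yb_i|U_i)-I(V_i;Z_i|U_i)\big).
\end{align*}
Step $(a)$ uses secrecy and Fano's inequality, and $(b)$ uses both versions of~\eqref{tel}. Finally, $\sum_iH(Z_i|T_i)=H(Z^n)$, so~\eqref{tel} also gives
\[
\sum_i\big(I(U_i;\Yb_i)-I(U_i;Z_i|T_i)\big)=\sum_iH(\Yb_i)-H(\Yb^n)\ge0.
\]

Let $Q$ be uniform on $[1:n]$ and independent of everything else. Put $T=(Q,T_Q)$, $U=(Q,U_Q)$, $V=(Q,V_Q)$ and $(X,S,Y,Z)=(X_Q,S_Q,Y_Q,Z_Q)$. This tuple is admissible. Since $I(U;\Yb)\ge I(U;\Yb|Q)$ and $\Gamma\ge I(V;Y|S,Q)$, it satisfies~\eqref{out}, $R\le\Gamma+\e_n$ and $R+R_K\le\Sigma+\e_n$. Letting $n\to\infty$ completes the proof.

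Causality was used only for the independence of $T$ and $S$. With $T$ constant, the two rate bounds recover the converse of~\cite{HS}, $\Cc^{\rm nc}\subseteq\Rc_{\rm nc}$, under our secrecy criterion.

\section{Proof of Proposition~\ref{prop:in}}\label{app:in}
We use the standard Slepian--Wolf and privacy amplification properties of random binning; see, e.g.,~\cite{YAG}. Distances between distributions are in total variation.

\begin{lemma}\label{lem:bin}
Let $(A_i,B_i)$, $i\in[1:n]$, be independent pairs whose pmfs come from a fixed finite list, and let $H=\sum_iH(A_i|B_i)$. Bin the sequences $a^n$ uniformly at random into $2^l$ bins, and fix $\e>0$. On average over the binning, the following hold up to an error exponentially small in $n$.
\begin{enumerate}
\item If $l\ge H+n\e$, then $A^n$ can be recovered from $B^n$ and its bin index.
\item If $l\le[H-n\e]^+$, then the bin index of $A^n$ is uniform and independent of $B^n$.
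\end{enumerate}
\end{lemma}

Fix a tuple that satisfies~\eqref{in}. If $\Gamma=0$, then $R=0$ and $\Sigma\le H(S|Z)$, and it suffices to draw $X_i\sim p(x|S_i)$ and bin $S^n$. Otherwise, it suffices to treat $R<\Gamma$ and $R+R_K<\Sigma$. Choose $\e>0$ with $R+5\e<\Gamma$ and $R+R_K+3\e<\Sigma$. Define
\begin{align*}
l_T&=\lfloor n[I(T;\Yb)-\e]^+\rfloor,& l_D&=\lfloor n[H(V|T,S)-\e]^+\rfloor,\\
l_1&=\lceil n(H(U|T,\Yb)+\e)\rceil,& l_2&=\lceil n(H(V|U,\Yb)+\e)\rceil.
\end{align*}
By~\eqref{in}, $l_1\le l_T+2n\e+2$. Since $I(T;\Yb)+H(V|T,S)-H(V|T,\Yb)=\Gamma$ and $\Sigma=H(V|U,Z)-H(V|U,\Yb)$, for large $n$ we have
\begin{align}
l_T+l_D&\ge l_1+l_2+\lceil nR\rceil,\label{room}\\
l_2+\lceil nR\rceil+\lceil nR_K\rceil&\le n(H(V|U,Z)-\e).\label{secret}
\end{align}

\subsection*{Codebook generation}
\begin{itemize}
\item Take a constant composition code of size $2^{l_T}$ for the channel $p(\bar y|t)$, with type tending to $p(t)$ and with exponentially small maximal error.
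\item For each $(t,s)$, form a queue of $\lfloor(1-\e')np(t)p(s)\rfloor$ i.i.d.\ entries drawn from $p(v|t,s)$. Call the whole array $\Xi$. Choose $\e'>0$ so that $H(\Xi)\ge n(H(V|T,S)-\e/2)$ for large $n$. Bin $\Xi$ into an $l_D$-bit \emph{seed}.
\item Bin $U^n$ into an index $F$ of $l_1$ bits. Bin $V^n$ into an index $(F',K',K'')$, whose parts have $l_2$, $\lceil nR\rceil$ and $\lceil nR_K\rceil$ bits. Before binning, sort the coordinates by the values of $T_i$, so that the same maps serve every codeword.
\end{itemize}
An \emph{ideal block} with codeword $t^n$ runs as follows. The array $\Xi$ is drawn as above. At time $i$, the encoder takes as $V_i$ the next unused entry of queue $(t_i,S_i)$, or a fresh sample if that queue is empty. It then sends $X_i\sim p(x|V_i)$. This rule is causal, and the letters of the block are independent with the prescribed pmfs given $t_i$.

Except with exponentially small probability, every queue is used up, and then $(t^n,V^n)$ determines $\Xi$. By Lemma~\ref{lem:bin} and~\eqref{secret}, we can therefore fix binnings with the following properties. They hold in an ideal block for every codeword, with $\eta$ exponentially small in $n$.
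\begin{enumerate}
\item[(i)] The codeword index, $V^n$ and the seed can be recovered from $(\Yb^n,F,F')$, with error at most $\eta$.
\item[(ii)] The seed is within $\eta$ of uniform.
\item[(iii)] $(F',K',K'')$ is within $\eta$ of being uniform and independent of $(U^n,Z^n)$.
\end{enumerate}

\subsection*{Encoding}
We use $b$ blocks and send messages $m_2,\dots,m_b$. In each block the encoder first sets a codeword index and a seed. It draws $\Xi$ from its conditional distribution given the seed, or arbitrarily if that seed has probability zero, and proceeds as in an ideal block.
\begin{itemize}
\item In block $1$, the index and the seed are uniformly random.
\item In block $j\ge2$, the first $\min\{l_1,l_T\}$ bits of $F(j-1)$ are placed in the codeword index. Its other bits, at most $2n\e+2$, are deferred.
\item The rest of the index and the whole seed form the \emph{payload}. It consists of $F'(j-1)$, the padded message $m_j\oplus K'(j-1)$, and fresh uniform bits. These fit by~\eqref{room}.
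\item After block $b$, the deferred bits, $F(b)$ and $F'(b)$ are sent with an ordinary channel code of rate $\Gamma/2$. Such a code exists because the causal capacity without secrecy is $\max I(X;Y|S)\ge\Gamma$.
\end{itemize}
The output key is $(K''(1),\dots,K''(b))$. The last phase takes $O(n+nb\e)$ channel uses, so the rates tend to $(R,R_K)$ as $b\to\infty$ and $\e\to0$.

\subsection*{Analysis of information leakage}
Fix the messages, and let $E_j$ collect $(T^n,U^n,Z^n)$ from blocks $1$ to $j$. We claim that
\begin{align}
\big(E_j;\ K''(1),\dots,K''(j),F'(j),K'(j)\big)\label{claim}
\end{align}
is within $2j\eta$ of the product of a distribution for $E_j$ that does not depend on the messages and a uniform distribution for the rest.

Suppose first that this holds exactly for $j-1$. The index $F(j-1)$ is a function of $E_{j-1}$. Whatever $m_j$ is, the payload is uniform and independent of $E_{j-1}$ and of the earlier output keys. In particular, the seed is uniform and independent of these variables and of the codeword index. By (ii), replacing block $j$ with an ideal block changes the joint distribution by at most $\eta$. By (iii), replacing $(F'(j),K'(j),K''(j))$ with independent uniform bits costs another $\eta$. The resulting distribution has the required form. Applying the same encoder and channel to two distributions does not increase their distance, so the claim follows by induction. The same argument covers block $1$.

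The last phase carries only $F'(b)$ and functions of $E_b$. Hence, for every choice of messages, the output key and all the eavesdropper's observations are within $2b\eta$ of one fixed distribution. Under it, the key is uniform and independent of the observations. For fixed $b$, the distance $2b\eta$ is exponentially small in $n$. Continuity of entropy then gives $H(M,K|Z^{n'})\ge\log(|\mathcal M||\mathcal K|)-o(1)$, where $n'$ is the total length and $\mathcal M$, $\mathcal K$ are the message and key sets.

\subsection*{Decoding and analysis of the probability of error}
The decoder recovers the bits of the last phase and works backwards. Given $F(j)$ and $F'(j)$, it uses (i) to recover the index, $V^n$ and the seed of block $j$. These give $K'(j)$, $K''(j)$, $F(j-1)$, $F'(j-1)$ and the padded message. At the end it removes the pads. By the induction above, block $j$ is within $2j\eta$ of a mixture of ideal blocks. So decoding it with the correct $F(j)$ and $F'(j)$ fails with probability at most $(2j+1)\eta$. The union bound completes the proof.

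\section{Proof of Proposition~\ref{prop:gap}}\label{app:gap}
In this appendix entropies are in nats, so the allowed loss is $\ln8>2.079$. Let $\gamma=0.5772\ldots$ be Euler's constant. Fix a tuple that satisfies~\eqref{out}, and put
\[
r=I(U;Y|S),\qquad d=H(U|T,S)-H(U|T,Z).
\]
Since $I(U;\Yb)=I(U;S|T)+r$, condition~\eqref{out} says that $d\le r$. Expanding $H(S,U,Z|T)$ in two ways gives
\begin{align}
H(S)+H(Z|U,S)-H(Z|T)=H(S|U,Z)-d.\label{id}
\end{align}

\subsection*{Construction of the auxiliary random variables}
We use the Poisson functional representation~\cite{LE}. Points beyond the first were used in~\cite{LA}, and a randomized choice of point was used for privacy in~\cite{PPR}.

Let $\Pi=(\Pi_u)$ be independent unit-rate Poisson processes on $(0,\infty)$, one for each value $u$, independent of $(T,S)$. A point is a pair $\lambda=(u,\tau)$ with $\tau\in\Pi_u$, and $u$ is its label. For a pmf $\pi$, the \emph{$\pi$-time} of this point is $\tau/\pi(u)$. The finite $\pi$-times form a unit-rate Poisson process. The labels, listed in order of $\pi$-time, are i.i.d.\ with pmf $\pi$ and independent of the times.

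Let $\sigma_1<\sigma_2<\cdots$ be the times for $\pi=p(\cdot|T,S)$. Let $N\ge1$ be an independent random integer, let $\Lambda$ be the point with time $\sigma_N$, and let $U$ be its label. Generate $(V,X,Y,Z)$ from $(U,S)$ by the original conditional pmf. Then $(S,T,U,V,X,Y,Z)$ has its original distribution and is independent of $(N,\sigma_1,\sigma_2,\dots)$. The variable $T'=(T,\Pi)$ is independent of $S$, and
\begin{align}
T'-(U,S)-(V,X,Y,Z)\label{mc}
\end{align}
is a Markov chain. We take $V'=(T',V)$, so that $\Gamma'=\Gamma$.

Although $T'$ is not finite, $p(x,s)$ and the conditional entropies in $\Gamma'$, $\Sigma'$ and~\eqref{in} are averages of continuous functions of the finite pmf $p(u,v,x,s|T')$. The support lemma therefore replaces $T'$ by a finite variable without changing them. Every value of the new variable still has state distribution $p(s)$, so it remains independent of $S$.

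Let $\rho_\lambda(z)$ be the $p(\cdot|T,z)$-time of $\lambda$. Define
\[
\delta=\ln\frac{p(U|T,S)}{p(U|T,Z)},\qquad w_j=\ln\sigma_j+\delta,\qquad a=\E[w_1]^+.
\]
Then $\ln\rho_\Lambda(Z)=w_N$, $\E\delta=-d$ and $\E w_1=-\gamma-d$. Hence $\E[w_1]^-=a+\gamma+d$. The number $a$ does not depend on the distribution of $N$.

We use two facts. First, for fixed $t$ and $z$ and any $f\ge0$ with $f(\infty)=0$, Campbell's formula gives $\E\sum_\lambda f(\rho_\lambda(z))=\int_0^\infty f$. Second, if $A$ is discrete given $T'$, and $Q\ge0$ satisfies $\E\sum_xQ(x|T')\le1$, then Jensen's inequality gives
\begin{align}
H(A|T')\le-\E\ln Q(A|T').\label{gibbs}
\end{align}

\subsection*{Case 1: $r\le4a+4.6$}
Take $N=1$ and $U'=T'$. Then~\eqref{in} holds trivially. Since $U$ is a function of $(T',S)$, \eqref{mc} shows that $\Sigma-\Sigma'=H(S|U,Z)-H(S|T',Z)$.

Let $\beta=1/5$ and $f(\rho)=\beta[\rho^{\beta-1}-1]^+$, so that $\int f=1-\beta$. The function
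\[
Q(z|T')=p(z|T)\Big(\beta+\sum_\lambda f(\rho_\lambda(z))\Big)
\]
may be used in~\eqref{gibbs}. Keeping only the term $\lambda=\Lambda$ gives $Q(Z|T')\ge\beta\,p(Z|T)\,e^{(1-\beta)[w_1]^-}$. By~\eqref{id},
\begin{align*}
H(S|T',Z)&=H(S)+H(Z|U,S)-H(Z|T')\\
&\ge H(S|U,Z)-d+\ln\beta+(1-\beta)(a+\gamma+d).
\end{align*}
Since $d\le r$, we obtain
\[
\Sigma-\Sigma'\le\ln5-\frac{4\gamma}5+\frac{r-4a}5<1.148+0.92<\ln8.
\]

\subsection*{Case 2: $r>4a+4.6$}
Put $\ell=r/2>2.3$. Take $U'=(T',U)$ and $N=\lfloor e^\Theta\rfloor$, where $\Theta$ is exponential with mean $\ell$. By~\eqref{mc}, $\Sigma-\Sigma'=H(S|U,Z)-H(S|T',U,Z)$.

Since $\E[\sigma_N|N]=N$, we have $\E\ln\sigma_N\le\E\ln N\le\ell$. Moreover,
\begin{align}
\ell+1+\ln\ell\ \stackrel{(a)}{\le}\ H(N)\ \stackrel{(b)}{\le}\ \ell+1+\ln(1+\ell)\ \stackrel{(c)}{\le}\ r.\label{HN}
\end{align}
The left side of $(a)$ is the differential entropy of $e^\Theta$, which is at most the entropy of its integer part. For $(b)$, compare with the pmf proportional to $j^{-1-1/\ell}$, whose normalizing sum is at most $1+\ell$. Step $(c)$ holds because $\ell>2.3$.

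The new tuple satisfies~\eqref{in}, because
\[
H(U'|T')=I(U;S|T')+H(U|T',S)\le I(U';S)+H(N)\le I(U';S)+r=I(U';\Yb).
\]
The last equality uses~\eqref{mc}.

Since $\sigma_N\ge\sigma_1$, $d\le2\ell$ and $2a<\ell-2.3$, we have
\[
\E|w_N|\le\E|w_1|+\E\ln\frac{\sigma_N}{\sigma_1}\le(2a+\gamma+d)+(\ell+\gamma)\le4\ell.
\]
Apply~\eqref{gibbs} to $(\Lambda,Z)$ with $Q(\lambda,z|T')=p(z|T)f(\rho_\lambda(z))$, where $f$ is now the probability density
\[
f(\rho)=\frac1{8\ell\rho}\,e^{-|\ln\rho|/(4\ell)}.
\]
This gives
\begin{align*}
H(\Lambda,Z|T')&\le H(Z|T)+\ln(8\ell)+\E w_N+\frac{\E|w_N|}{4\ell}\\
&\le H(Z|T)+\ln(8\ell)+\ell-d+1.
\end{align*}
Given $(T',S)$, the point $\Lambda$ and the rank $N$ determine each other. By~\eqref{id} and~\eqref{HN},
\begin{align*}
H(S|T',U,Z)&\ge H(S|T',\Lambda,Z)\\
&=H(S)+H(N)+H(Z|U,S)-H(\Lambda,Z|T')\\
&\ge H(S|U,Z)+H(N)-\ln(8\ell)-\ell-1\\
&\ge H(S|U,Z)-\ln8.
\end{align*}
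Thus $\Sigma'\ge\Sigma-\ln8$ in both cases. The claim about regions follows because $[R-3]^++[R_K-3]^+\le[R+R_K-3]^+$ and $(0,0)\in\Rc_{\rm in}$.

\section{Proof of Lemma~\ref{lem:scale}}\label{app:scale}
Write $\iota=-\log p(A|V)$.

\subsection*{Bound on $\alpha$}
Let $(A',P')$ be a conditionally independent copy of $(A,P)$ given $V$, independent of $G$. If $A'\ne A$, then $P'\oplus GA'=P\oplus GA$ with probability $2^{-L}$ over $G$. Hence
\[
\E\big[p(Y_0|V,G)\,\big|\,V,A,P\big]\le2^{-\iota}+2^{-L}\le2^{1-\min\{\iota,m\}}.
\]
Jensen's inequality gives $\alpha\ge\mu-1$.

\subsection*{Bound on $\kappa$}
Let $j_0=-\log(k\,p(A|T))$, a function of $(T,A)$. Since $T$ is independent of $S$, for $s=(j,a_1,\dots,a_j)$ we have
\begin{align}
p(j|t,a)=\frac{k^{-1}2^{-j}p(a|t,s)}{p(a|t)}=2^{j_0-j}p(a|t,s).\label{post}
\end{align}
Put $N=\lfloor j_0\rfloor-J$. By~\eqref{post}, $p(j|t,a)\le2^{j_0-j}$. So $\Pr\{N\le-l\}\le2^{2-l}$ for every integer $l\ge1$, and $\E[N]^-\le3$. Since $p(j|t,a)\le1$, \eqref{post} also gives
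\[
N\le-\log p(A|T,S)=\iota+\xi,\qquad\text{where }\xi=\log\frac{p(A|V)}{p(A|T,S)}.
\]
We have $\E\xi=\nu$ and $\E[\xi]^-\le\E2^{-\xi}\le1$, so $\E[\xi]^+\le\nu+1$.

Split $N=N_1+N_2$ with $N_1=\min\{[N]^+,\lfloor\iota\rfloor\}$. Then $|N_2|\le[N]^-+[\xi]^++1$, so $\E|N_2|\le\nu+5$. The geometric distribution maximizes entropy for a given mean, and the sign takes at most one bit. Therefore
\[
H(N_2)\le1+\log\big(e(\nu+6)\big)\le\log(\nu+6)+3.
\]

Let $D=N_1$ if $N_1<m$, and let $D=(*,J)$ otherwise. Give weight $2^{-l-2}$ to the value $l<m$, and weight $2^{-m-1}$ to each of the $2^m$ values $(*,j)$. The weights sum to at most $1$, so
\[
H(D)\le\E\min\{N_1,m\}+2\le\mu+2.
\]
Finally, $(T,A,D,N_2)$ determines $J$. Hence $\kappa\le H(D)+H(N_2)\le\mu+\log(\nu+6)+5$.
\end{document}
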